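\documentclass{amsproc}

\usepackage{amsfonts,amsthm,amssymb,amsmath,bm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ReN}{Re}
\DeclareMathOperator{\ImN}{Im}
\DeclareMathOperator{\Div}{div}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmb}{\mathrm{b}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Am}{\mathfrak{A}}
\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\Wu}{\mathfrak{W}}
\newcommand{\Per}{\mathfrak{P}}

\title[Zero-free tubes of theta functions on real curves]
{Zero-free tubes of theta functions on real curves and the exact
domain of regularity of finite-gap solutions}
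\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real finite-gap solutions of the KdV and KP equations live on a torus in the
Jacobian variety which does not meet the theta divisor. We determine all
translates of this torus with the same property, that is, the maximal tube
in which the $\wp$-functions are holomorphic.

On an arbitrary M-curve the tube is described by the lengths of the Reeb trees
of harmonic functions on one half of the curve. The same lengths bound the
Fourier coefficients of $\log\theta$. For the torus of anti-invariant cycles,
on any real curve with real points, the tube is described by the $L^1$-norm of
holomorphic differentials on the ovals. As a consequence, the exact width of the
strip of analyticity is found for finite-gap solutions of KP-II, KP-I and KdV
in every genus. For KdV it is the least weighted $L^1$-norm of a monic
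polynomial on the spectrum.
\end{abstract}

\maketitle

%======================================
\section{Introduction}

Finite-gap solutions of the Korteweg--de Vries equation (KdV) were expressed
through theta functions in \cite{IM}. In \cite{Kri} the formula was extended to the
Kadomtsev--Petviashvili equation (KP) and to arbitrary curves:
\begin{equation}\label{KPSol}
w(\x,\y,\rmt)=2\partial_\x^2\log\theta(\bm U\x+\bm V\y+\bm W\rmt+\bm D)+\mathrm{const}.
\end{equation}
The poles of $w$ are the zeros of $\theta$. Hence the regularity of a solution
depends on the position of a torus in the Jacobian variety relative to the theta
divisor.

In \cite[Ch.\,VI]{Fay} this position was studied for the real tori of a
dividing curve, see also \cite{Vin,BCT}. In \cite{DN} real regular solutions
\eqref{KPSol} were classified. For KP-II the curve is an M-curve, for KP-I it is a
dividing curve, and in each case one of finitely many real tori is admissible.

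In \cite{Ber} the question was treated in terms of $\wp$-functions on a
hyperelliptic curve of genus $g$ with real branch points. Among the $2^g$
half-period translates of $\Real^g$, exactly one was found to be free of zeros of
the sigma function, and likewise among the translates of $\imath\Real^g$
\cite[Propositions 2, 3]{Ber}. The approach was later applied to the sine-Gordon
and mKdV equations \cite{BerSG,BerM}.

These results select a torus from a finite list. They do not tell how far the
torus can be moved before it meets the theta divisor. That distance governs the
complex poles of the solutions and the decay of their Fourier modes.

Here we consider all translates and drop the assumption that the curve is
hyperelliptic. The vectors $r\in\Real^g$ such that $\theta$ has no zeros on
$\Real^g+\imath r$ form, modulo periods, one convex set $\Ho$. We prove that $\Ho$
is the interior of
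\begin{equation}\label{Main}
\{r\in\Real^g \mid \xi\cdot r\leqslant L(\xi)\ \text{ for all }\xi\in\Real^g\},
\end{equation}
where $L$ is given as follows, and $\rmd v$ is the vector of normalized holomorphic
differentials.
\begin{itemize}
\item On an M-curve whose ovals serve as $\mathfrak a$-cycles,
$L(\xi)=\int N_\xi(t)\,\rmd t$. Here $N_\xi(t)$ is the number of curves of
level $t$ of the harmonic function $\ImN\int\xi\cdot\rmd v$ on one half of the
curve (Theorem~\ref{T1}).
\item On a real curve with a non-empty set $\Gamma$ of real points and with
anti-invariant $\mathfrak a$-cycles,
$L(\xi)=\frac14\int_\Gamma|\xi\cdot\rmd v|$ (Theorem~\ref{T2}).
\end{itemize}
The first statement is the main result. The function $L$ in it need not be convex,
and it has a meaning of its own: the $n$-th Fourier coefficient of $\log\theta$ is
$O(|n|^{g-2}e^{-2\pi L(n)})$. The two subspaces found in \cite{Ber} correspond to
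the centre $r=0$ in the hyperelliptic cases of the two theorems. To our knowledge,
the description \eqref{Main} and the bound on Fourier coefficients have not been
published before.

Several tools are borrowed. The convexity of $\Ho$ comes from the theory of
amoebas \cite{FPT,PR}. In genus two, Fourier coefficients of abelian functions were
reduced to integrals of functions with multipliers by Appell \cite{App}, and
determinants of a similar kind occur in \cite{Smi}. The integral
$\int N(t)\,\rmd t$ is Kronrod's linear variation \cite{Kro}, and we split it
by the elder rule of persistent homology \cite{EH}. The Borsuk--Ulam theorem is
applied as in the Hobby--Rice theorem \cite{HR}. Theorem~\ref{T2} rests on a
vanishing lemma of the kind used for Riemann--Hilbert problems \cite{Zhou}, and
its convex body is of the type known from the Markov moment problem \cite{KN}.
A tropical counterpart of $\Ho$ is the Voronoi cell bounded by the tropical
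theta divisor \cite{MZ}.

Section~\ref{s:Pre} fixes the notation and introduces $\Ho$.
Section~\ref{s:M} deals with M-curves, and section~\ref{s:Anti} with
anti-invariant cycles. In section~\ref{s:NLW} the results are applied to KP and
KdV, with examples in genera $1$, $2$ and $4$.

%======================================
\section{Preliminaries}\label{s:Pre}

\subsection{Theta function}
Let $\V$ be a compact Riemann surface of genus $g\geqslant1$ with a canonical basis
of cycles $\mathfrak a_k$, $\mathfrak b_k$. Let $\rmd v=(\rmd v_1,\dots,\rmd v_g)^t$
be the holomorphic differentials with unit matrix of $\mathfrak a$-periods, $\tau$
the matrix of their $\mathfrak b$-periods, and $\A(P)=\int_{P_0}^P\rmd v$ the Abel
map. The function
$$\theta(v)=\sum_{n\in\Integer^g}\exp(\imath\pi n\cdot\tau n+2\imath\pi n\cdot v)$$
is even and $\Integer^g$-periodic, and for $m\in\Integer^g$
\begin{equation}\label{Quasi}
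\theta(v+\tau m)=\exp(-\imath\pi m\cdot\tau m-2\imath\pi m\cdot v)\,\theta(v).
\end{equation}

We use two classical facts, see \cite[Ch.\,X]{Bak}, \cite[Ch.\,I, II]{Fay}.
First, there is a vector $\Delta$ such that $2\Delta$ is the Abel image of a
canonical divisor and, for a divisor $D$ of degree $g-1$,
\begin{equation}\label{Riem}
\theta(\A(D)-\Delta)=0\iff D\text{ is equivalent to a positive divisor}.
\end{equation}
The zero divisor counts as positive. Second, let $\rmd\Pi_P$ be the differential of the third kind with
residues $1$ at $P$ and $-1$ at $P_0$, and with zero $\mathfrak a$-periods. Let
$\A(P)$ be computed along a path which does not cross the $\mathfrak a$-cycles.
Then, with $D=P_1+\dots+P_g$ variable and $P$ fixed,
\begin{equation}\label{Third}
\rmd\log\frac{\theta(\A(D)-\A(P)-\Delta)}{\theta(\A(D)-\Delta)}
=\sum_{j=1}^g\rmd\Pi_P(P_j).
\end{equation}

\subsection{Real curves}
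A real curve carries an anti-holomorphic involution $\varrho$. Its fixed
points form at most $g+1$ disjoint circles, the \emph{ovals}. A curve with $g+1$
ovals is an \emph{M-curve}. The ovals cut an M-curve into two planar domains
$\Omega$ and $\varrho\Omega$. A differential $\eta$ is \emph{real} if
$\overline{\varrho^\ast\eta}=\eta$. On a real curve the base point $P_0$ is always
taken on an oval.

\subsection{Amoeba of the theta divisor}
Let $\Per=(\ImN\tau)\Integer^g$, and let $\equiv$ denote congruence modulo $\Per$.
The \emph{amoeba}
$$\Am=\{r\in\Real^g\mid\theta(s+\imath r)=0\text{ for some }s\in\Real^g\}$$
is closed and $\Per$-periodic. By \eqref{Riem},
\begin{equation}\label{AmDiv}
r\in\Am\iff r\equiv\ImN(\A(D)-\Delta)\ \text{ for some }D\geqslant0,\ \deg D=g-1.
\end{equation}

The second derivatives of $\log\theta$, and so the $\wp$-functions, are all bounded
on $\Real^g+\imath r$ if and only if $r\notin\Am$. Indeed, $\theta$ cannot vanish
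identically on this subspace. If it vanishes somewhere, then the second derivative
of $\log\theta$ has a double pole on a line joining a zero to a point where
$\theta\neq0$.

The next statement adapts a standard argument from \cite{FPT,PR}.

\begin{prop}\label{P1}
There is an open convex set $\Ho=-\Ho$, possibly empty, such that
$\Real^g\setminus\Am$ is the disjoint union of the sets $\Ho+\ell$, $\ell\in\Per$.
On $\Real^g+\imath\Ho$ the function $\theta$ has a periodic holomorphic logarithm.
If $r\notin\Am$ and $2r\in\Per$, then $r\in\Per$.
\end{prop}
\begin{proof}
Since $\log|\theta|$ is plurisubharmonic, the even function
$$\mathcal R(r)=\int_{[0,1]^g}\log|\theta(s+\imath r)|\,\rmd s$$
is convex. Its Laplacian is the average over $s$ of the Laplacian of $\log|\theta|$,
which is a positive measure whose support is the zero set of $\theta$. Hence
$\mathcal R$ is affine near $r$ if and only if $r\notin\Am$. At such a point
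$\nabla\mathcal R=-2\pi\nu(r)$, where $\nu_k(r)\in\Integer$ is the winding number of
$\theta$ along the $k$-th coordinate circle.

Put $\Ho=\{r\notin\Am\mid\nu(r)=0\}$. This is the interior of the set where
$\mathcal R$ attains its minimum, so it is convex and symmetric. By \eqref{Quasi},
$\nu(r+(\ImN\tau)m)=\nu(r)-m$, which gives the decomposition. The logarithm is
periodic since $\nu=0$. In the last claim we may assume $r\in\Ho$. Then
$r\in\Ho\cap(\Ho+2r)$, and so $2r=0$.
\end{proof}

Note that a non-empty $\Ho$ contains $0$, and that $\partial\Ho\subset\Am$.

%======================================
\section{The zero-free tube of an M-curve}\label{s:M}

\subsection{Linear variation}
Let $\V$ be an M-curve. Its ovals $\Gamma_0,\dots,\Gamma_g$ are oriented as the
boundary of $\Omega$, and $P_0\in\Gamma_0$. We take $\mathfrak a_j=\Gamma_j$,
$j=1,\dots,g$. The $\mathfrak b$-cycles are the doubles of disjoint arcs from
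$\Gamma_0$ to $\Gamma_j$. Then $\rmd v$ is real, and
$\A(\varrho P)=\overline{\A(P)}$.

On $\bar\Omega$ the map $\A$ is defined modulo $\Integer^g$. Thus $Y=\ImN\A$ is
single-valued and harmonic there. It takes a constant value $Y_j$ on $\Gamma_j$,
and $Y_0=0$. The columns of $\tau$ are $\pm2\imath Y_j$. Therefore $2Y_1,\dots,2Y_g$
is a basis of $\Per$, and
$$h_\xi=\xi\cdot Y,\qquad\xi\in\Real^g,$$
runs over all harmonic functions on $\Omega$ which are constant on each oval and
vanish on $\Gamma_0$.

Let $\xi\neq0$. We call a level $t$ \emph{regular} if it is neither a critical
value nor a boundary value of $h_\xi$. All but finitely many levels are regular.
At such a level $\{h_\xi=t\}$ consists of $N_\xi(t)$ disjoint closed curves. Define
\begin{equation}\label{LDef}
L(\xi)=\int_{\Real}N_\xi(t)\,\rmd t,\qquad L(0)=0.
\end{equation}
This is the length of the Reeb tree of $h_\xi$, that is, of the space of components
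of its level sets. Evidently $L(\lambda\xi)=|\lambda|L(\xi)$, and
$L(\xi)\geqslant\max h_\xi-\min h_\xi\geqslant c|\xi|$ with some $c>0$.

Collapse each oval to a point. Then $\bar\Omega$ becomes a sphere $S$ with marked
points $\Gamma_j$. Let $b^+(t)$ and $b^-(t)$ be the numbers of components of
$\{h_\xi>t\}$ and $\{h_\xi<t\}$ in $S$. By the maximum principle, the extreme value
of $h_\xi$ in each component is attained at a marked point. By the Jordan curve
theorem, at a regular level
\begin{equation}\label{Jordan}
N_\xi(t)=b^+(t)+b^-(t)-1\leqslant g.
\end{equation}

\begin{theo}\label{T1}
On an M-curve of any genus, $\theta$ has no zeros on $\Real^g+\imath r$ if and only
if $r$ is congruent modulo $\Per$ to an interior point of
$$\Wu=\{r\in\Real^g\mid\xi\cdot r\leqslant L(\xi)\ \text{ for all }\xi\in\Real^g\}.$$
Moreover, $\log\theta(s)=\sum_{n}c_ne^{2\imath\pi n\cdot s}$ on $\Real^g$, where
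\begin{equation}\label{Decay}
|c_n|\leqslant C|n|^{g-2}e^{-2\pi L(n)},\qquad n\in\Integer^g\setminus\{0\},
\end{equation}
and $C$ depends only on the curve.
\end{theo}

The proof occupies the rest of the section. The inclusion $\Ho\subset\Wu$ is
topological, and the opposite one follows from \eqref{Decay}.

\subsection{Points of the amoeba}
Define $\iota\colon\Gamma_1\times\dots\times\Gamma_g\to\Real^g/\Integer^g$ by
$$\iota(P_1,\dots,P_g)=\ReN\Big(\sum_{j=1}^g\A(P_j)-\Delta\Big).$$
By the normalization of $\rmd v$, the map $\iota$ induces the identity on the first
homology. So it has degree one, and it is onto. The following facts are classical.

\begin{prop}\label{P2}
We have $0\in\Ho$ and $\ImN\Delta\equiv\sum_jY_j$. The amoeba contains every point
\begin{equation}\label{AmPts}
\sum_{k=1}^{g-1}\epsilon_kY(Q_k)+\sum_{j=1}^gm_jY_j,\qquad
Q_k\in\bar\Omega,\quad\epsilon_k=\pm1,\quad m_j\text{ odd}.
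\end{equation}
\end{prop}
\begin{proof}
Let $D=P_1+\dots+P_g-P_0$ with $P_j\in\Gamma_j$. If $D$ is equivalent to a positive
divisor, then $D+\Div\varphi\geqslant0$ for some real function $\varphi$, since
$\varrho D=D$. On each oval $\Div\varphi$ has even degree. So $D+\Div\varphi$ has a
point on each of the $g+1$ ovals, which is impossible in degree $g-1$. Since $\iota$
is onto, $r_0=\sum_jY_j-\ImN\Delta$ is not in $\Am$.

The real differential $\rmd v_1$ has an even number of zeros on each oval, and its
other zeros form pairs $Q$, $\varrho Q$. Hence $2\ImN\Delta\equiv0$ and
$2r_0\in\Per$. Proposition~\ref{P1} gives $r_0\in\Per$ and $0\in\Ho$. Finally,
\eqref{AmPts} follows from \eqref{AmDiv} applied to the divisor which contains $Q_k$
if $\epsilon_k=1$, and $\varrho Q_k$ if $\epsilon_k=-1$.
\end{proof}

\subsection{The tube is not larger}

\begin{prop}\label{P3}
For each $\xi\neq0$ there is a closed path $\gamma$ in $\bar\Omega$ which meets all
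ovals, and along which the total variation of $h_\xi$ equals $2L(\xi)$.
\end{prop}
\begin{proof}
Let $X\subset\bar\Omega$ be the union of the non-regular level sets. Near every
point of $\bar\Omega$ the function $h_\xi$ is the imaginary part of a holomorphic
function. So $X$ is a finite graph, and it contains the ovals. The complement of $X$
consists of finitely many annuli foliated by level curves. The lengths of the ranges
of $h_\xi$ on these annuli add up to $L(\xi)$. Cross each annulus by a gradient line
with ends on $X$.

Consider the graph whose vertices are the components of $X$ and whose edges are the
annuli. It is connected, so it has a closed walk which uses every edge exactly twice.
Follow the chosen gradient lines in the order of this walk, and join them by paths
in $X$. The function $h_\xi$ is constant on these paths, and they can be made to
visit all ovals.
\end{proof}

\begin{prop}\label{P4}
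$\Ho\subset\Wu$.
\end{prop}
\begin{proof}
Fix $\xi\neq0$. Parametrize the path of Proposition~\ref{P3} by $\alpha\in[0,1]$ so
that $\gamma(0)=\gamma(1)\in\Gamma_0$ and $\gamma(\alpha_j)\in\Gamma_j$. For $e$ in
the unit sphere $S^{g-1}$ put $\beta_0=0$ and $\beta_k=e_1^2+\dots+e_k^2$. Define
$$\phi_e(\alpha)=\tfrac12\sgn e_k\prod_{j=1}^g\sgn(\alpha-\alpha_j)
\quad\text{on }(\beta_{k-1},\beta_k),\qquad
F(e)=\int_0^1\phi_e\,\rmd(Y\circ\gamma).$$
The integral is a finite sum of increments. The map $F$ is continuous and odd, and
$|\xi\cdot F(e)|\leqslant L(\xi)$.

For a dense set of $e$ the points $\alpha_j$, $\beta_k$ are all distinct. Then
$\phi_e$ jumps by $\pm1$ at each $\alpha_j$, and by $0$ or $\pm1$ at
$\beta_1,\dots,\beta_{g-1}$. Sum by parts, using $Y=0$ on $\Gamma_0$. We find that
$F(e)$ has the form \eqref{AmPts}, with $Q_k=\gamma(\beta_k)$ if there is a jump at
$\beta_k$, and $Q_k=P_0$ otherwise. As $\Am$ is closed, $F(e)\in\Am$ for all $e$.

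Now let $r\in\Ho$, $r\neq0$. Apply the Borsuk--Ulam theorem to the composition of $F$
with the projection onto $\Real^g/\Real r\cong\Real^{g-1}$. It gives $e$ such that
$F(e)=\lambda r$. The segment $[-r,r]$ lies in $\Ho$, so $|\lambda|>1$. Hence
$|\xi\cdot r|\leqslant|\xi\cdot F(e)|\leqslant L(\xi)$.
\end{proof}

\subsection{Fourier coefficients as determinants}
Since $0\in\Ho$, the coefficients $c_n$ are defined. Fix $n\in\Integer^g\setminus\{0\}$
and an index $l$ with the largest $|n_l|$. The function
$$\Phi=\exp(-2\imath\pi\,n\cdot\A)$$
is single-valued and holomorphic on $\bar\Omega$, and $|\Phi|=e^f$ with
$f=2\pi h_n$. Let $f_j$ be the value of $f$ on $\Gamma_j$, so that $f_0=0$. On the
other half of the curve put $\Phi^\ast=1/\overline{\Phi\circ\varrho}$. Then
$|\Phi^\ast\circ\varrho|=e^{-f}$, and $\Phi^\ast=e^{-2f_j}\Phi$ on $\Gamma_j$. For a
differential $\eta$ let
$$J_j(\eta)=e^{-f_j}\oint_{\Gamma_j}\Phi\,\eta.$$
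Let $\mathsf J$ be the $(g+1)\times(g-1)$ matrix with entries
$\mathsf J_{ji}=J_j(\rmd v_i)$, where $0\leqslant j\leqslant g$ and $i\neq l$.

Let $\chi$ be a Lipschitz function on $\bar\Omega$ with a constant value $\chi_j$ on
each $\Gamma_j$. Stokes' theorem on the two halves gives
\begin{equation}\label{Stokes}
\begin{split}
\sum_{j=0}^g\chi_je^{f_j}\mathsf J_{ji}&=\int_\Omega\rmd\chi\wedge\Phi\,\rmd v_i,\\
\sum_{j=0}^g\chi_je^{-f_j}\mathsf J_{ji}
&=-\int_{\varrho\Omega}\rmd(\chi\circ\varrho)\wedge\Phi^\ast\rmd v_i.
\end{split}
\end{equation}
In particular, the two independent rows
$\mathsf r_\pm=(e^{\pm f_0},\dots,e^{\pm f_g})$ satisfy $\mathsf r_\pm\mathsf J=0$.

\begin{prop}\label{P5}
For a $(g-1)\times(g+1)$ matrix $\mathsf R$, let $\widehat{\mathsf R}$ be the square
matrix obtained by adjoining the rows $\mathsf r_+$ and $\mathsf r_-$. Then
\begin{equation}\label{Det}
|n_lc_n|\,|\det\widehat{\mathsf R}|=|\det(\mathsf R\mathsf J)|.
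\end{equation}
For $g=1$ the right-hand side is $1$.
\end{prop}
\begin{proof}
Both determinants are alternating forms in the rows of $\mathsf R$, and both vanish
if a row lies in the span of $\mathsf r_\pm$. The quotient by this span has dimension
$g-1$. So it suffices to check \eqref{Det} for one $\mathsf R$ with
$\det\widehat{\mathsf R}\neq0$. Choose $k$ with $f_k\neq0$, and let $\mathsf R$
consist of the unit rows with indices $j\neq0,k$. Then \eqref{Det} reads
\begin{equation}\label{Det0}
|n_lc_n|\,|2\sinh f_k|=|\det\mathsf J'|,
\end{equation}
where $\mathsf J'$ is $\mathsf J$ without the rows $0$ and $k$.

Choose $P\in\Gamma_0$ with $\Phi(P)\neq1$, and compute the real vector $\A(P)$ along
$\Gamma_0$. The function $T(s)=\log\theta(s-\A(P))-\log\theta(s)$ has the $n$-th
Fourier coefficient $c_n(\Phi(P)-1)$. Therefore
$$\int_{\Real^g/\Integer^g}e^{-2\imath\pi n\cdot s}\,
\rmd T\wedge\bigwedge_{i\neq l}\rmd s_i=\pm2\imath\pi n_lc_n(\Phi(P)-1).$$
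Pull this integral back by $\iota$. By Proposition~\ref{P2}, $\iota$ differs from
$\sum_j\A(P_j)-\Delta$ by a period. So \eqref{Third} gives
$\iota^\ast\rmd T=\sum_j\rmd\Pi_P(P_j)$. Also
$\iota^\ast\rmd s_i=\sum_j\rmd v_i(P_j)$, and the exponential becomes
$\prod_je^{-f_j}\Phi(P_j)$ times a constant of modulus one. The variables separate,
and we obtain
$$2\pi|n_lc_n|\,|\Phi(P)-1|=|\det\mathsf M|,$$
where $\mathsf M$ is the $g\times g$ matrix with the rows
$\mathsf M_j=\big(J_j(\rmd\Pi_P),(\mathsf J_{ji})_{i\neq l}\big)$, $j=1,\dots,g$.

The functions $\Phi$ and $\Phi^\ast$ agree on $\Gamma_0$. Together they form a
holomorphic function on $\V$ cut along $\Gamma_1,\dots,\Gamma_g$. The residue theorem
on this surface gives
$$\sum_{j=1}^g2\sinh f_j\;\mathsf M_j=\big(2\imath\pi(\Phi(P)-1),0,\dots,0\big).$$
Replace the row $\mathsf M_k$ by this combination. We get
$|2\sinh f_k|\,|\det\mathsf M|=2\pi|\Phi(P)-1|\,|\det\mathsf J'|$, and
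\eqref{Det0} follows.
\end{proof}

\subsection{Decay of the coefficients}
We now choose $\mathsf R$ so that $\det\widehat{\mathsf R}$ is of order at least
$e^{2\pi L(n)}$, while $\mathsf R\mathsf J$ grows only polynomially.

\begin{prop}\label{P6}
The estimate \eqref{Decay} holds.
\end{prop}
\begin{proof}
Order the indices $0,\dots,g$ by the values $f_j$, breaking ties arbitrarily. Let
$j_+$ be the largest index in this order, and $j_-$ the smallest. Put
$\kappa=\log(2(g+1)!)>1$. For all but finitely many $n$ we have
$f_{j_+}-f_{j_-}>\kappa$, and we assume this.

\emph{Step 1: splitting of $L(n)$.}
We say that $j$ \emph{leads} at a level $t<f_j$ if $j$ is the largest index of a
marked point in the component of $\{f>t\}\subset S$ containing $\Gamma_j$. The
components grow as $t$ decreases, and each is the union of its parts at higher
levels. So an index $j\neq j_+$ leads on an interval $[f_j-\ell_j^+,f_j)$, possibly
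empty, with $f_j-\ell_j^+\geqslant f_{j_-}$. The index $j_+$ leads at all levels
below $f_{j_+}$. Each component has exactly one leader.

Define $\ell_j^-$, $j\neq j_-$, in the same way, using $\{f<t\}$ and the smallest
index. Integrating \eqref{Jordan} over the range of $f$, we find
\begin{equation}\label{Bars}
2\pi L(n)=f_{j_+}-f_{j_-}+\sum_{j\neq j_+}\ell_j^++\sum_{j\neq j_-}\ell_j^-.
\end{equation}

Let $I^\pm$ consist of $j_\pm$ and of all $j\neq j_\pm$ with $\ell_j^\pm>\kappa$.
For $j\in I^+\setminus\{j_+\}$ put $t_j^+=f_j-\ell_j^+$, and let $G_j^+$ be the
component of $\{f>t_j^+\}$ containing $\Gamma_j$. For $j\in I^-\setminus\{j_-\}$
define $t_j^-=f_j+\ell_j^-$ and the component $G_j^-$ of $\{f<t_j^-\}$ likewise. Put
$G^+_{j_+}=G^-_{j_-}=S$. By the maximum principle, $f\leqslant f_j$ on $G_j^+$ and
$f\geqslant f_j$ on $G_j^-$.

\emph{Step 2: separation of $I^+$ and $I^-$.} We claim that
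\begin{equation}\label{Sep}
j\in I^+,\quad k\in I^-,\quad\Gamma_k\in G_j^+
\quad\Longrightarrow\quad f_j-f_k\geqslant\kappa.
\end{equation}
Suppose that $f_j<f_k+\kappa$. Then $G_j^+\subset G_k^-$. This is clear for $k=j_-$.
Otherwise it holds because $G_j^+$ is connected, contains $\Gamma_k$, and
$f<f_k+\kappa<t_k^-$ on it. Hence $f\geqslant f_k$ on $G_j^+$.

If $j\neq j_+$, then $G_j^+\neq S$, so $G_j^+$ has a boundary point. At that point
$f=t_j^+<f_k$, a contradiction. If $j=j_+$, we get
$f_{j_-}\geqslant f_k>f_{j_+}-\kappa$, again a contradiction. This proves
\eqref{Sep}. Taking $j=k$, we see that $I^+$ and $I^-$ are disjoint.

\emph{Step 3: the rows.}
For $j\in I^\pm\setminus\{j_\pm\}$ let $\chi^{(j)}=\min(1,|f-t_j^\pm|)$ on $G_j^\pm$,
and $\chi^{(j)}=0$ elsewhere. Define the row
$$\mathsf R_j=\Big(\chi^{(j)}_k\,e^{\pm(f_k-t_j^\pm)}\Big)_{k=0}^g.$$
The function $\chi^{(j)}$ has Lipschitz constant $O(|n|)$, and $\rmd\chi^{(j)}$ is
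supported where $|f-t_j^\pm|\leqslant1$. So \eqref{Stokes} gives
$\mathsf R_j\mathsf J=O(|n|)$. For $j\notin I^+\cup I^-$ let $\mathsf R_j$ be the
$j$-th unit row. Then $\mathsf R_j\mathsf J=O(1)$, because $|\Phi|=e^{f_j}$ on
$\Gamma_j$. These $g-1$ rows form $\mathsf R$, and
\begin{equation}\label{Num}
\det(\mathsf R\mathsf J)=O(|n|^{g-1})
\end{equation}
with a constant depending only on the curve.

\emph{Step 4: the determinant of $\widehat{\mathsf R}$.}
Give the row $\mathsf r_\pm$ the index $j_\pm$. The diagonal entries of
$\widehat{\mathsf R}$ are then $e^{\pm f_{j_\pm}}$ at $j_\pm$, $e^{\ell_j^\pm}$ at the
other $j\in I^\pm$, and $1$ elsewhere. By \eqref{Bars}, their product is at least
$e^{2\pi L(n)-2g\kappa}$.

Divide each row by its diagonal entry. For $j\in I^\pm$ the entry $(j,k)$ now
vanishes unless $\Gamma_k\in G_j^\pm$. In that case it lies between $0$ and
$e^{\pm(f_k-f_j)}\leqslant1$. List rows and columns as follows: first $I^-$ in
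increasing order, then $I^+$ in decreasing order, then the remaining indices. Since
$j$ leads in $G_j^\pm$, a non-zero entry below the diagonal must have $j\in I^+$ and
$k\in I^-$. By \eqref{Sep} it is at most $e^{-\kappa}$.

Every permutation other than the identity picks an entry below the diagonal. So the
normalized determinant is at least $1-(g+1)!\,e^{-\kappa}=\frac12$, and
$$|\det\widehat{\mathsf R}|\geqslant\tfrac12e^{2\pi L(n)-2g\kappa}.$$
Together with \eqref{Det}, \eqref{Num} and $|n_l|\geqslant|n|/\sqrt g$, this gives
\eqref{Decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The set $\Wu$ is convex and symmetric, and $0$ is an interior point. If the ball of
radius $\varepsilon$ about $r$ lies in $\Wu$, then
$|n\cdot r|\leqslant L(n)-\varepsilon|n|$ for all $n$. By \eqref{Decay}, the series
$\sum c_ne^{2\imath\pi n\cdot v}$ converges locally uniformly in the tube over the
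interior of $\Wu$. Its exponential equals $\theta$ on $\Real^g$, and so in the whole
tube. Thus the interior of $\Wu$ is a connected subset of $\Real^g\setminus\Am$
containing $0$, and it lies in $\Ho$. By Proposition~\ref{P4}, it coincides with the
open set $\Ho$. It remains to apply Proposition~\ref{P1}.
\end{proof}

\subsection{Summary}
On an M-curve the zero-free translates of the real torus are determined by the
numbers of level curves of harmonic functions on $\Omega$. A shortest tour of the
ovals produces points of the amoeba on every line through the origin. Level curves,
used as contours of integration, exclude zeros of $\theta$ inside $\Wu$.

%======================================
\section{Anti-invariant cycles}\label{s:Anti}

\subsection{The tube}
Now let $\V$ be any real curve with a non-empty set $\Gamma$ of real points. The
cycles $\mathfrak a$ with $\varrho_\ast\mathfrak a=-\mathfrak a$ form a primitive
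isotropic sublattice of rank $g$. So we can choose the canonical basis with
$\varrho_\ast\mathfrak a_k=-\mathfrak a_k$. On an M-curve this amounts to exchanging
the $\mathfrak a$- and $\mathfrak b$-cycles of section~\ref{s:M}, that is, to passing
from the real subspace of the Jacobian variety to the imaginary one.

\begin{theo}\label{T2}
In such a basis, $\theta$ has no zeros on $\Real^g+\imath r$ if and only if $r$ is
congruent modulo $\Per$ to a point of
$$Z=\Big\{r\in\Real^g\;\Big|\;\xi\cdot r<\frac14\int_\Gamma|\xi\cdot\rmd v|
\ \text{ for all }\xi\in\Real^g\setminus\{0\}\Big\}.$$
\end{theo}

The differentials $\rmd\tilde v=-\imath\,\rmd v$ are real. For any chain $\gamma$
\begin{equation}\label{Sym}
\int_{\gamma+\varrho\gamma}\rmd\tilde v=2\ImN\int_\gamma\rmd v,\qquad
\ImN\A(\varrho P)\equiv\ImN\A(P).
\end{equation}
Orient the ovals arbitrarily. Then
\begin{equation}\label{Zon}
Z=\Big\{\frac14\int_\Gamma\phi\,\rmd\tilde v\;\Big|\;
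\phi\colon\Gamma\to(-1,1)\text{ smooth}\Big\}.
\end{equation}
Indeed, no non-zero differential vanishes on $\Gamma$, so the right-hand side is
open. It is also convex, and it has the same support function as $Z$.

Fix $\xi\neq0$ and put $\eta=\xi\cdot\rmd\tilde v$. Let $\Gamma_+$ be the closure of
the part of $\Gamma$ where $\eta>0$ with respect to the orientation. Write
$\partial\Gamma_+=D_+-D_-$, where the positive divisors $D_\pm$ have equal degrees,
and $D_++D_-$ is the sum of the points where $\eta$ changes sign. Then
$$\Div\eta=D_++D_-+D'+\varrho D'$$
with some $D'\geqslant0$, and $D_\xi=D_++D'$ has degree $g-1$. Put
$$r_\xi=\ImN(\A(D_\xi)-\Delta)\in\Am,\qquad
z_\xi=\frac14\int_\Gamma\sgn\eta\;\rmd\tilde v.$$

\subsection{Vanishing lemma}

\begin{prop}\label{P7}
The set $r_\xi-z_\xi+Z$ does not meet $\Am$.
\end{prop}
\begin{proof}
Suppose it does. By \eqref{AmDiv} and \eqref{Zon}, there are a positive divisor $D$,
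a smooth $\phi$ with $|\phi|<1$, and an integer chain $\gamma$ such that
$$\partial\gamma=D-D_\xi,\qquad
\ImN\int_\gamma\rmd v=\frac14\int_\Gamma(\phi-\sgn\eta)\,\rmd\tilde v.$$
Exact equality is achieved by adding a cycle to $\gamma$. We take $\gamma$ piecewise
smooth and transverse to $\Gamma$. Put $\psi=\frac12(\sgn\eta-\phi)$. By \eqref{Sym},
every holomorphic differential has zero integral over the weighted contour
$B=\gamma+\varrho\gamma+\psi\Gamma$.

For $P\notin B$ let $G(P)$ be the integral over $B$ of a differential of the third
kind with residue $1$ at $P$, and residue $-1$ at a fixed point outside $B$. The
value does not depend on the choice of the differential. Locally $G$ is a Cauchy
integral plus a holomorphic function. So $G$ is holomorphic off $B$, and its left and
right boundary values differ by $2\imath\pi$ times the weight.

In a local coordinate $\zeta$ centred at any point $Q$ we have
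$G=\mu_Q\log|\zeta|+O(1)$, where $\mu_Q$ is the multiplicity of $Q$ in
$$\partial\gamma+\varrho\,\partial\gamma+D_+-D_-=D+\varrho D-\Div\eta.$$
The function $\overline{G\circ\varrho}$ has the same jumps and the same
singularities. Replacing $G$ by the mean of the two, we may assume
$G=\overline{G\circ\varrho}$. Then the boundary values of $G$ on $\Gamma$ are
conjugate, and their imaginary parts are $\pm\pi\psi$.

The differential $\alpha=e^G\eta$ is bounded. It is holomorphic on
$\V\setminus\Gamma$, since the weights of $\gamma$ are integers. By Stokes' theorem,
$\int_\Gamma(\alpha_{\rm left}-\alpha_{\rm right})=0$. But outside finitely many
points of $\Gamma$
$$\alpha_{\rm left}-\alpha_{\rm right}=2\imath\,e^{\ReN G}\sin(\pi\psi)\,\eta
=2\imath\,e^{\ReN G}\cos\big(\tfrac12\pi\phi\big)\,|\eta|,$$
and the cosine is positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
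Since $2\Delta=\A(\Div\eta)$, it follows from \eqref{Sym} that
$$2r_\xi\equiv\ImN\A(D_+-D_-)\equiv\int_{\Gamma_+}\rmd\tilde v
=2z_\xi+\frac12\int_\Gamma\rmd\tilde v.$$
We claim that the last term belongs to $\Per$. Put a curve representing
$\mathfrak a_k$ in general position. Its intersections with $\varrho\mathfrak a_k$
outside $\Gamma$ come in pairs, and the others are its intersections with $\Gamma$.
The intersection number of $\mathfrak a_k$ with
$\varrho_\ast\mathfrak a_k=-\mathfrak a_k$ is zero, so its intersection number with
$\Gamma$ is even. Thus all $\mathfrak b$-components of the cycle $\Gamma$ are even,
and $\int_\Gamma\rmd\tilde v=\ImN\int_\Gamma\rmd v\in2\Per$.

Hence $2(r_\xi-z_\xi)\in\Per$, while $r_\xi-z_\xi\notin\Am$ by Proposition~\ref{P7}.
Proposition~\ref{P1} gives $r_\xi\equiv z_\xi$. Consequently $Z\subset\Ho$, and
$z_\xi\in\Am$ for every $\xi\neq0$.

By weak compactness, a boundary point of $Z$ equals
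$\frac14\int_\Gamma\phi\,\rmd\tilde v$ with a measurable $\phi$, $|\phi|\leqslant1$.
If $\xi$ is an outer normal at this point, then $\phi=\sgn\eta$ almost everywhere, and
the point is $z_\xi$. So $\partial Z\subset\Am$. Since $\Ho$ is connected, $\Ho=Z$.
\end{proof}

\subsection{Summary}
With anti-invariant $\mathfrak a$-cycles, $\Ho$ is the interior of \eqref{Main} with
$L(\xi)=\frac14\int_\Gamma|\xi\cdot\rmd v|$. This holds for dividing and non-dividing
curves alike. Each boundary point comes from one half of the divisor of a real
differential.

%======================================
\section{Non-linear waves}\label{s:NLW}

\subsection{Strip of analyticity}
The real regular solutions \eqref{KPSol} described in \cite{DN} have real vectors
$\bm U\neq0$, $\bm V$, $\bm W$, $\bm D$. Here the basis is that of Theorem~\ref{T1}
for KP-II, and that of Theorem~\ref{T2} for KP-I. Let $L$ be the corresponding
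function, and put
\begin{equation}\label{Rho}
\rho=\inf\{L(\xi)\mid\xi\in\Real^g,\ \xi\cdot\bm U=1\}.
\end{equation}

\begin{cor}\label{C1}
For all real $\y$, $\rmt$, $\bm D$, the solution \eqref{KPSol} is holomorphic in the
strip $|\ImN\x|<\rho$, and it is uniformly bounded in every narrower strip. For some
real $\bm D$ it has a pole at $\x=\imath\rho$, $\y=\rmt=0$. If
$\bm U\x+\bm V\y+\bm W\rmt$ with real $\x$, $\y$, $\rmt$ is dense in
$\Real^g/\Integer^g$, then every solution with real $\bm D$ has poles with $\ImN\x$
arbitrarily close to $\rho$.
\end{cor}
\begin{proof}
By Theorems~\ref{T1} and \ref{T2}, $\lambda\bm U\in\Ho$ if and only if
$|\lambda|<\rho$. This proves the first claim. Since
$\rho\bm U\in\partial\Ho\subset\Am$, we have $\theta(\imath\rho\bm U+\bm D_0)=0$ for
some real $\bm D_0$. The function $\theta(\bm U\x+\bm D_0)$ has no real zeros. So its
zero at $\imath\rho$ is isolated, and gives a double pole of $w$. In the dense case
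the phase of any solution comes arbitrarily close to $\bm D_0$, and Hurwitz's theorem
applies.
\end{proof}

\begin{rem}
If the frequencies are resonant, an individual solution may be holomorphic in a wider
strip. Then $\rho$ is the exact width for the family of all phases $\bm D$.
\end{rem}

\subsection{KdV equation}
We turn to the setting of \cite{Ber}:
$$y^2=\Lambda(x)=\prod_{i=1}^{2g+1}(x-e_i),\qquad e_1<\dots<e_{2g+1},\qquad
\rmd u_{2k-1}=\frac{x^{g-k}\rmd x}{-2y}.$$
This is an M-curve with $\varrho(x,y)=(\bar x,\bar y)$. The cycle $\mathfrak a_k$ is
the oval over $[e_{2k-1},e_{2k}]$, and $P_0=\infty$. The period matrices $\omega$ and
$\omega'$ of $\rmd u$ are real and purely imaginary, respectively. The sigma function
vanishes at $u$ if and only if $\theta(\omega^{-1}u-\Delta)=0$.

Let $\bm C$ be half the sum of the columns of $\omega'$, and let
$\E=\{x\in\Real\mid\Lambda(x)\leqslant0\}$. Up to an affine change of the variable,
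$\E$ is the spectrum of the associated Schr\"odinger operator. The real bounded
solutions of \cite{Ber} are
\begin{equation}\label{KdVSol}
\beta(\x,\rmt)=-\rmb\,\wp_{1,1}\big(\bm C+\mathbf c-\rmb(\x,\rmt,0,\dots,0)^t\big),
\qquad\mathbf c\in\Real^g,
\end{equation}
with a real constant $\rmb\neq0$. In genus one $\rmt$ is omitted.

\begin{cor}\label{C2}
Let $q=(q_1,\dots,q_g)^t\in\Real^g$. The sigma function has no zeros on
$\bm C+\imath q+\Real^g$ if and only if, after a shift of $\imath q$ by a vector of
$\omega'\Integer^g$,
\begin{equation}\label{Hyp}
\sum_{k=1}^gp_kq_k<\frac14\int_\E\frac{|p(x)|\,\rmd x}{\sqrt{-\Lambda(x)}}
\end{equation}
for every real polynomial $p(x)=\sum_{k=1}^gp_kx^{g-k}\neq0$. The widest strip in
which all solutions \eqref{KdVSol} are holomorphic is $|\ImN\x|<\rho/|\rmb|$, where
\begin{equation}\label{Cheb}
\rho=\min_{p=x^{g-1}+\cdots}\ \frac14\int_\E\frac{|p(x)|\,\rmd x}{\sqrt{-\Lambda(x)}}.
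\end{equation}
\end{cor}
\begin{proof}
By Proposition~\ref{P2}, $\omega^{-1}\bm C-\Delta$ is real modulo periods. So
Theorem~\ref{T1} applies with $r=\omega^{-1}q$. Write
$\xi\cdot\rmd v=p(x)\,\rmd x/(-2y)$. Then $\xi\cdot r=\sum_kp_kq_k$.

The domain $\Omega$ is the $x$-plane slit along $\{x\in\Real\mid\Lambda\geqslant0\}$,
and $h_\xi(\bar x)=h_\xi(x)$. A regular level curve has a slit on each side, so it
meets the real axis. It is therefore its own mirror image, and meets the axis at
exactly two points, both in $\E$. Hence $2L(\xi)=\int_\E|\rmd h_\xi|$. On $\E$ the
differential $\xi\cdot\rmd v$ is purely imaginary, so
$|\rmd h_\xi|=|p|\,\rmd x/(2\sqrt{-\Lambda})$. Thus $L(\xi)$ is the right-hand side of
\eqref{Hyp}. It is a norm, so the interior of $\Wu$ is given by the strict
inequalities. Finally, \eqref{Cheb} is \eqref{Rho} for the direction
$q=(1,0,\dots,0)^t$.
\end{proof}

\begin{rem}
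The cycles $\mathfrak a_k$ are anti-invariant under the second involution
$(x,y)\mapsto(\bar x,-\bar y)$, whose ovals cover $\E$ twice. So Theorem~\ref{T2}
gives an independent proof of \eqref{Hyp}. Applied to $\varrho$ itself,
Theorem~\ref{T2} describes the zero-free translates of $\imath\Real^g$. They are given
by \eqref{Hyp} with $\E$ replaced by $\{\Lambda\geqslant0\}$ and $-\Lambda$ by
$\Lambda$, and are centred at the subspace of \cite[Proposition 3]{Ber}.
\end{rem}

\subsection{Genus $1$}
Here $p=1$, and each of the two components of $\E$ contributes $|\omega'|$ to the
integral in \eqref{Cheb}. So $\rho=\frac12|\omega'|$. This is the distance from the
line $\frac12\omega'+\Real$ to the poles of the Weierstrass function. Formula
\eqref{Det} becomes $|c_n|^{-1}=2|n|\sinh(\pi|n|\ImN\tau)$, in agreement with the
classical expansion of $\log\theta$.

\subsection{Genus $2$}
Put $\rmd\nu=\rmd x/\sqrt{-\Lambda}$ on $\E$. By Cauchy's theorem, for
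$\deg p\leqslant1$
$$\int_{e_2}^{e_3}p\,\rmd\nu=\int_{-\infty}^{e_1}p\,\rmd\nu+\int_{e_4}^{e_5}p\,\rmd\nu.$$
The minimum in \eqref{Cheb} is attained at $p=x-\mu$, where $\mu$ is the median of
$\nu$. Using the identity with $p=1$ and $p=x$, we find that $\mu\in(e_2,e_3)$ and
$$\int_{e_2}^{\mu}\rmd\nu=\int_{e_4}^{e_5}\rmd\nu,\qquad
\rho=\frac12\Big(\int_{e_4}^{e_5}x\,\rmd\nu-\int_{e_2}^{\mu}x\,\rmd\nu\Big).$$
Let $e_1=0$, $e_2,e_3\to k_1^2$ and $e_4,e_5\to k_2^2$ with $0<k_1<k_2$. The
$\nu$-mass of $[e_4,e_5]$ tends to $\pi/(k_2(k_2^2-k_1^2))$, so $\rho\to\pi/(2k_2)$.
This is the distance from the real axis to the poles of the narrower soliton
$\operatorname{sech}^2(k_2u_1)$.

\subsection{Genus $4$}
In the hyperelliptic case $L$ is a norm. On a general M-curve it is not, as the
following example shows.

On the sphere take three mutually tangent discs, numbered $0$, $1$, $2$. Inscribe the
discs $3$ and $4$ in the two gaps between them. Decrease all radii by $\delta$, and
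let $\Omega$ be the complement of the five discs. Its double is an M-curve of genus
$4$. Join each pair of formerly tangent discs by an arc of length $2\delta$. On such
an arc the harmonic measure of the other three circles tends to zero with $\delta$.
So a harmonic function with fixed boundary values stays there within $o(1)$ of the
interval spanned by its values at the two ends.

Let $h_{\xi'}$ and $h_{\xi''}$ have the boundary values $(0,1,0,1,1)$ and
$(0,0,1,1,1)$. For either function, and for $t\in(\varepsilon,1-\varepsilon)$ and small
$\delta$, the arcs connect all circles with value $1$ inside $\{h>t\}$, and all
circles with value $0$ inside $\{h<t\}$. By \eqref{Jordan}, $N(t)=1$ at these levels,
and $N(t)\leqslant4$ at the others. Hence $L(\xi')\to1$ and $L(\xi'')\to1$.

The sum has the boundary values $(0,1,1,2,2)$. For $t\in(1+\varepsilon,2)$ the circles
$0$, $1$, $2$ with the arcs between them lie in $\{h<t\}$, and they separate
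$\Gamma_3$ from $\Gamma_4$. So $N(t)\geqslant2$ there, and
$L(\xi'+\xi'')\geqslant3-o(1)$. For small $\delta$ we obtain
$$L(\xi'+\xi'')>L(\xi')+L(\xi'').$$
Thus $L$ is in general larger than the support function of $\Ho$. The estimate
\eqref{Decay} then contains more information than the Cauchy estimates in the maximal
tube.

%======================================
\end{document}
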